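# Optimal resummation of τ decay sum rules in analytic QCD compatible with the Operator Product Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the leading-twist part of τ decay sum rules, and hence the condensates fitted to them, can be computed from $n$ perturbative coefficients in analytic QCD. For every $N$ we construct an infrared-finite coupling with positive spectral function that differs from the perturbative one by $O((\Lambda^2/Q^2)^N)$. If the Borel transform of the Adler function is holomorphic in the usual cut plane, a scale-independent resummation with this coupling has error $\exp[-(\pi\sqrt2/N-o(1))\,n/\ln n]$. If only the strip between the leading renormalons is used, the error is $\exp[-n^{3/(3+N)-o(1)}]$. For positive characteristic functions, the Padé-related approximants also reach the second rate. The bounds are uniform in $Q^2$, including the timelike axis, and their hypotheses are verified in the large-$\beta_0$ limit. No infrared-finite analytic coupling with the same $N$, combined with any resummation method, can improve the constant $\pi\sqrt2/N$ or the exponent $3/(3+N)$. In the 2-delta model, the corresponding worst-case errors of the Borel sum rules cannot fall faster than $e^{-C\sqrt n}$ and $1/\ln^2n$.

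## I. INTRODUCTION

The coupling $a(Q^2)=\alpha_s(Q^2)/\pi$ of perturbative QCD (pQCD) has Landau singularities, which spacelike observables cannot have. Analytic QCD replaces it by a dispersive coupling $\mathcal A(Q^2)$ [1]. For the Operator Product Expansion (OPE) to keep its ITEP meaning [2], the two couplings must merge quickly. A difference $O((\Lambda^2/Q^2)^N)$ generates no ultraviolet power terms of dimension $D\le2N-2$.

The 2-delta model [3] has $N=5$. Cvetič and Villavicencio [4] combined it with Borel sum rules [5] and a Padé-related resummation [6], and extracted $\langle aGG\rangle=0.0055\pm0.0047\ {\rm GeV}^4$ from τ decay data. Later work added a lattice-motivated 3-delta coupling [7] and all-order evaluations within renormalon models [8]. Two questions remain:

1. How large is the resummation error, which passes directly into the condensates? Convergence of the Padé-related approximants is reported as a numerical observation, also in the most recent account [9]. The best proved estimate known to us concerns conformal mapping of the Borel plane in pQCD [10,11]. There the terms fall as $n^{1/4}e^{-\xi\sqrt n}$, provided a $Q^2$-dependent constant $\xi$ is positive.
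2. Which coupling makes this error fall fastest, and what does a high value of $N$ cost?

We answer both in the limit of many coefficients. We make no new fit to data.

Several of our tools are known. The conformal variable of the cut plane is that of Caprini and Fischer [10]. Brodsky et al. [12] identified diagonal Padé approximants with Gaussian quadrature. Costin and Dunne [13] proved optimality of conformal expansions for reconstructing a function at a point. Logarithmic rates are familiar from polynomial approximation with exponential weights [14], where a generating function like that of Sec. IV is also used. The new elements are the coupling, its rates, and the proof that no other coupling does better.

In Sec. II we construct the coupling. In Sec. III we bound the resummation error and examine the power terms of the resummed Adler function. In Sec. IV we turn to the sum rules and prove the lower bounds. Section V compares the results and states their limitations.

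## II. ANALYTIC QCD WITH A COUPLING ENTIRE IN $\ln Q^2$

We write all functions in terms of $L=\ln(Q^2/\Lambda^2)$. The letters $C,c$ denote positive constants that may change from line to line.

The beta function may be any real function $-\beta_0a^2(1+c_1a+\dots)$ holomorphic at $a=0$, with $\beta_0>0$. This covers the Lambert schemes of [3,4] and $\overline{\rm MS}$ at any loop order. As recalled in Appendix A, for some $R$ and ${\rm Re}\,L>R$ we have (cf. [15])

$$
a(L)=\int_0^\infty b(v)e^{-vL}dv,\quad |b(v)|\le Ce^{Rv},\qquad
\rho^{\rm pt}(s)\equiv{\rm Im}\,a(\ln s-i\pi)\simeq\frac{\pi}{\beta_0\ln^2s}\quad(s\to\infty). \tag{1}
$$

For an integer $N\ge1$, a *coupling of order $N$* is a function satisfying

$$
\mathcal A(L)=\frac1\pi\int_0^\infty\frac{\rho(s)\,ds}{s+e^L},\qquad \int_0^\infty|\rho(s)|\frac{ds}{s}<\infty, \tag{2}
$$

$$
\mathcal A(L)-a(L)=O(e^{-N{\rm Re}L})\qquad({\rm Re}\,L\to\infty,\ \text{uniformly in }|{\rm Im}\,L|<\pi). \tag{3}
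$$

Here $\rho$ is real and may contain delta functions. We call the coupling positive if $\rho\ge0$. The models of [3,7] have order 5, and the first is positive. By (1) and (3), $\rho(s)\ge c/\ln^2s$ at large $s$.

### A. Moment corrections and the starting coupling

The functions $t^j\ln^lt$, with $0\le j\le N-2$ and $0\le l\le l_0$, are linearly independent on $[1,2]$, so they have a bounded dual basis there. Rescaling $s=Xt$, we can give the moments $\int s^j\ln^ls\,\delta\rho\,ds$ any values $m_{jl}$ with a function $\delta\rho$ supported on $[X,2X]$ and obeying

$$
|\delta\rho|\le C\max|m_{jl}|\;\frac{\ln^{l_0}X}{X}. \tag{4}
$$

For large $X$, such a *moment correction* is smaller than $c/\ln^2s$ and preserves positivity.

Positive couplings of every order therefore exist. Take $\rho=\Theta(s-s_0)\rho^{\rm pt}$ with $s_0$ large. By Cauchy's formula, $\mathcal A-a$ is a Cauchy integral over $|Q^2|=s_0\Lambda^2$, hence a convergent series in $e^{-L}$ without constant term. A moment correction with $l_0=0$ cancels its first $N-1$ terms.

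From now on we start from any positive coupling $\mathcal A$ of order $N$, for example the 2-delta model. We will average it over $L$ with a positive kernel, after compensating for the effect of the average on its perturbative part.

### B. The kernel

Define the entire function

$$
\Phi(u)=\exp\Big[-\sum_{j\ge2}2^{-j}\cos\lambda_j\Big(u-\frac N4\Big)\Big],\qquad\lambda_j=\frac{2\pi}N\Big(1-\frac1j\Big). \tag{5}
$$

For $u=v+ik$ with $0\le v\le N/2$, the real part of the $j$-th cosine is at least $\sin(\pi/2j)\cosh\lambda_jk$. So for every $j$ there is $\epsilon_j>0$ with $|\Phi|\le\exp(-\epsilon_je^{\lambda_j|k|})$ in this strip.

The function $\chi(y)=\frac1{2\pi}\int\Phi(ik)e^{-iky}dk$ is thus entire, real for real $y$, and not identically zero. Shifting the contour to ${\rm Re}\,u=N/2$ gives $|\chi(y)|\le C\min(1,e^{-N{\rm Re}\,y/2})$ in every horizontal strip. Choose a real $y_0$ with $\chi(y_0)\ne0$, and for $T>0$ set

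$$
K(y)=\frac{\chi(y+y_0)^2}{Z_T}\,\frac{\sin^2Ty}{y^2},\qquad G(u)=\int K(y)e^{uy}dy, \tag{6}
$$

where $Z_T$ is fixed by $G(0)=1$. The kernel is entire and nonnegative on the real axis. In horizontal strips,

$$
|K(y)|\le C\,\frac{\min(1,e^{-N{\rm Re}\,y})}{1+|y|^2}. \tag{7}
$$

For $0\le v\le N$, the function $G(v+ik)$ is a convolution in $k$ of three factors. Two are bounded by $C|\Phi(v/2+ik)|$, and the third is bounded and supported on $[-2T,2T]$. One of the first two must have an argument of modulus at least $|k|/2-T$. Since $\lambda_j/2\to\pi/N$, it follows that

$$
|G(v+ik)|\le C_{H,T}\exp(-e^{\pi|k|/H})\qquad\text{for every }H>N. \tag{8}
$$

As $T\to\infty$ we have $Z_T\simeq\pi T\chi(y_0)^2$, and $\int_{|y|>\delta}K(y)(1+e^{Ny})dy\to0$ for every $\delta>0$. Hence

$$
\varepsilon_T\equiv\max_{0\le v\le N}|1/G(v)-1|\to0 .
$$

### C. The new coupling

Convolution with $K$ multiplies $e^{-vL}$ by $G(v)$. To compensate for this, fix a large $X$ and add to $\rho$ the term

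$$
\Theta(s-X)\int_0^N\Big(\frac1{G(v)}-1\Big)b(v)\sin(\pi v)\,s^{-v}dv, \tag{9}
$$

whose modulus is at most $C\varepsilon_T/\ln^2s$. Its contribution to the coupling follows from

$$
\frac{\sin\pi v}{\pi}\int_X^\infty\frac{s^{-v}ds}{s+e^L}
=e^{-vL}+\sum_{j\ge1}(-1)^j\frac{\sin\pi v}{\pi(j-v)}X^{j-v}e^{-jL},\qquad|e^L|>X. \tag{10}
$$

For $0<v<1$ this is obtained by subtracting $\int_0^X$ from $\int_0^\infty$, and it extends analytically to all $v>0$.

The fraction in the sum has modulus at most 1. The unwanted terms $e^{-jL}$ with $j<N$ can therefore be cancelled by a moment correction of size $O(\varepsilon_T)$. For large $T$ the resulting spectral function $\rho^\sharp$ is at least $\rho/2$. By (1) and (3), its coupling satisfies

$$
\mathcal A^\sharp(L)=\int_0^N\frac{b(v)}{G(v)}e^{-vL}dv+O(e^{-N{\rm Re}L}) \tag{11}
$$

at large ${\rm Re}\,L$. Since $\mathcal A^\sharp$ is bounded on the real axis, (11) also holds for all real $L$.

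The new coupling is

$$
\mathcal A_*(L)=\int_{-\infty}^\infty K(L-y)\,\mathcal A^\sharp(y)\,dy. \tag{12}
$$

It is entire in $L$. It has the form (2), with $\rho_*(s)=\int K(y)\rho^\sharp(se^{-y})dy\ge0$. Inserting (11) and using (7) gives

$$
\mathcal A_*(L)=\int_0^Nb(v)e^{-vL}dv+O(e^{-N{\rm Re}L})
$$

in every horizontal strip. Thus $\mathcal A_*$ is a positive coupling of order $N$.

Finally, let $F(u)=-\int\mathcal A_*'(L)e^{uL}dL$ for imaginary $u$, and define $F^\sharp$ in the same way from $\mathcal A^\sharp$. Then $F=GF^\sharp$. Also $|F^\sharp|\le\mathcal A^\sharp(-\infty)$, because $\mathcal A^\sharp$ decreases monotonically to zero. Hence

$$
|F(ik)|\le C_H\exp(-e^{\pi|k|/H})\qquad\text{for every }H>N. \tag{13}
$$

This doubly exponential decay is the source of the fast convergence.

## III. RESUMMATION OF THE ADLER FUNCTION

### A. The all-order sum

In analytic QCD the $D=0$ Adler function is expanded in logarithmic derivatives of the coupling [16]. The series and its Borel transform are

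$$
\mathcal D(L)\sim\sum_{j\ge0}\frac{\tilde d_j}{\beta_0^j\,j!}(-\partial_L)^j\mathcal A(L),\qquad
B(u)=\sum_{j\ge0}\frac{\tilde d_j}{\beta_0^j\,j!}u^j,\qquad\tilde d_0=1. \tag{14}
$$

Let the leading renormalons lie at $u=p$ and $u=-q$, and put $S=p+q$. For the Adler function $p=2$ and $q=1$. We consider two domains,

$$
\Omega_{\rm cut}=\mathbb C\setminus\big((-\infty,-q]\cup[p,\infty)\big),\qquad\Omega_{\rm str}=\{-q<{\rm Re}\,u<p\}.
$$

The class $\mathfrak B(\Omega)$ consists of the functions holomorphic in $\Omega$ and real on $(-q,p)$, with $B(0)=1$ and

$$
|B(u)|\le C_0e^{c_0|u|}\big(1+{\rm dist}(u,\partial\Omega)^{-\nu}\big). \tag{15}
$$

The constants $c_0\ge0$ and $\nu\ge1$ are arbitrary but fixed, and $C_0$ is fixed and sufficiently large. Both poles and branch points are allowed on the boundary.

If $B$ has a characteristic function $\mu$ [17,8], the all-order sum is defined for any coupling by

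$$
B(u)=\int e^{-ux}\mu(x)dx\quad(u\in\Omega_{\rm str}),\qquad\mathcal D(L)=\int\mathcal A(L+x)\mu(x)dx. \tag{16}
$$

We write $\mathfrak B_+(\Omega)$ for the subclass with $\mu\ge0$. Appendix B shows that the large-$\beta_0$ Adler function belongs to all these classes. In full QCD, membership is an assumption.

With $\mathcal A_*$, no characteristic function is needed. By (13), the integral in

$$
\mathcal D(L)=\mathcal A_*(L)+\frac1{2\pi}\int F(ik)\,e^{-ikL}\,\frac{B(ik)-1}{ik}\,dk \tag{17}
$$

converges for every $B\in\mathfrak B(\Omega)$ and all complex $L$. For $B=e^{-ux}$, Fourier inversion shows that (17) equals $\mathcal A_*(L+x)$. So (17) agrees with (16) whenever the latter applies. The same identity shows that (17) is invariant under a change of renormalization scale, $B\to\kappa^uB$ and $L\to L+\ln\kappa$.

### B. Conformal approximants

Let $w(u)$ map $\Omega$ onto the unit disc with $w(0)=0$, and write $w=e^{-g+i\vartheta}$.

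For the cut plane [10],

$$
w=\frac{\sqrt{1+u/q}-\sqrt{1-u/p}}{\sqrt{1+u/q}+\sqrt{1-u/p}},\qquad
\frac1u=\frac S{2pq}\big(\cosh g\cos\vartheta-\cos\vartheta_0-i\sinh g\sin\vartheta\big), \tag{18}
$$

where $\cos\vartheta_0=(p-q)/S$ and $\sin\vartheta_0=2\sqrt{pq}/S$. The squared modulus of the last bracket equals $(\cos\vartheta-\cosh g\cos\vartheta_0)^2+\sinh^2g\sin^2\vartheta_0$. Its real part vanishes for imaginary $u$. Therefore

$$
|u|\le\frac{\sqrt{pq}}{\sinh g},\qquad g(ik)\simeq\frac{\sqrt{pq}}{|k|}\quad(|k|\to\infty). \tag{19}
$$

For the strip,

$$
w=\frac{\sin(\pi u/2S)}{\sin(\pi(2p-u)/2S)}.
$$

Using $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$, we find $|w|\ge\tanh(\pi|{\rm Im}\,u|/2S)$ and

$$
|{\rm Im}\,u|\le\frac S\pi\ln\Big(1+\frac2g\Big),\qquad g(ik)\simeq2\sin^2\!\Big(\frac{\pi p}S\Big)e^{-\pi|k|/S}. \tag{20}
$$

In both cases $g(ik)$ decreases with $|k|$.

Expand $B=\sum_jf_jw^j$. The coefficient $f_j$ depends only on $\tilde d_0,\dots,\tilde d_j$. The approximant based on $n$ coefficients is

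$$
\mathcal D_n(L)=\mathcal A_*(L)+\sum_{j=1}^{n-1}f_j\,\mathcal C_j(L),\qquad
\mathcal C_j(L)=\frac1{2\pi}\int F(ik)e^{-ikL}\frac{w(ik)^j}{ik}dk. \tag{21}
$$

It becomes exactly independent of the initial scale if we always construct it at the scale where $\tilde d_1$ vanishes, $\ln\kappa=-B'(0)$. Since $B'(0)$ is bounded on the class, this only changes $c_0$ in (15).

We first bound $f_j$. Koebe's theorems give ${\rm dist}(u,\partial\Omega)\ge cg^2$ for $g\le1$. Apply Cauchy's estimate on the circle $g=j^{-1/2}$ for the cut plane, and on $g=1/j$ for the strip. Then (15), (19) and (20) give

$$
|f_j|\le e^{C\sqrt j}\quad(\Omega_{\rm cut}),\qquad|f_j|\le Cj^C\quad(\Omega_{\rm str}). \tag{22}
$$

Next, fix $Y$ and split the integral for $\mathcal C_j$ at $|k|=k_j$. The ratio $w(ik)/k$ is bounded. For $|{\rm Im}\,L|\le Y$, Eq. (13) bounds the integral of the modulus by

$$
C\Big[e^{-(j-1)g(ik_j)}+\exp\big(-\tfrac12e^{\pi k_j/H}\big)\Big]. \tag{23}
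$$

For the cut plane choose $k_j=(H/\pi)\ln j$. Then (23) is at most $\exp[-(\pi\sqrt{pq}/H-o(1))\,j/\ln j]$.

For the strip choose $e^{\pi k_j/H}=j^{S/(S+H)}$. Then $g(ik_j)\simeq c\,j^{-H/(S+H)}$, and (23) is at most $C\exp(-c\,j^{S/(S+H)})$.

In both cases the growth (22) is negligible. We may thus integrate (17) term by term and sum over $j\ge n$. Since $H>N$ is arbitrary, we have proved the following.

**Theorem 1.** *With the coupling $\mathcal A_*$, uniformly in $B\in\mathfrak B(\Omega)$ and in $|{\rm Im}\,L|\le Y$,*

$$
|\mathcal D-\mathcal D_n|\le\exp\Big[-\Big(\frac{\pi\sqrt{pq}}N-o(1)\Big)\frac n{\ln n}\Big]\qquad(\Omega_{\rm cut}), \tag{24}
$$

$$
|\mathcal D-\mathcal D_n|\le\exp\big[-n^{S/(S+N)-o(1)}\big]\qquad(\Omega_{\rm str}). \tag{25}
$$

The choice $Y=\pi$ covers the whole $Q^2$ plane, including both edges of the timelike cut. The same coupling serves for all $p$ and $q$.

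### C. Padé-related approximants

The approximants used in [4] are $\mathcal G_m=\sum_{j=1}^m\tilde\alpha_j\mathcal A(L+\ln\kappa_j)$. They are defined by requiring $B_m(u)=\sum_j\tilde\alpha_j\kappa_j^{-u}$ to share its first $n=2m$ Taylor coefficients with $B$. For $\mu\ge0$, the numbers $x_j=\ln\kappa_j$ and $\tilde\alpha_j>0$ are the nodes and weights of Gaussian quadrature [12].

For real $v\in(-q,p)$, let $P$ be the polynomial of degree at most $2m-1$ that matches $e^{-vx}$ and its derivative at the nodes. The $2m$-th derivative of $e^{-vx}$ is nonnegative, so Hermite's remainder formula gives $P(x)\le e^{-vx}$. Therefore $B_m(v)=\int P\mu\,dx\le B(v)$, and

$$
|B_m(u)|\le B({\rm Re}\,u)\qquad(u\in\Omega_{\rm str}).
$$

Thus $B_m$ obeys (15) in the strip, with constants independent of $m$. It has the same $\mathcal D_{2m}$ as $B$, and its all-order sum is $\mathcal G_m$. Applying (25) to both functions gives, with the coupling $\mathcal A_*$,

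$$
|\mathcal D-\mathcal G_m|\le\exp\big[-m^{S/(S+N)-o(1)}\big],\qquad B\in\mathfrak B_+(\Omega_{\rm str}). \tag{26}
$$

These approximants do not need $p$ and $q$ as input.

### D. Power terms of the resummed function

Condition (3) controls power terms order by order. We now examine them in the all-order sum.

The function $-\mathcal A_*'(L)-\Theta(L)\int_0^Nv\,b(v)e^{-vL}dv$ is integrable, and it is $O(e^{-NL})$ as $L\to\infty$. Hence

$$
F(u)=\int_0^N\frac{v\,b(v)}{v-u}dv+F_0(u),
$$

where $F_0$ is holomorphic for $0<{\rm Re}\,u<N$ and bounded for $0\le{\rm Re}\,u\le N'<N$. The same argument applied to (11) shows that $F^\sharp$ is bounded there for $|{\rm Im}\,u|\ge1$. So $F=GF^\sharp$ decays on vertical lines as in (8).

Since $b$ is holomorphic and bounded near $0$ in a sector (Appendix A), $F$ is bounded near $u=0$. On $(0,N)$ its boundary values are

$$
F(v\pm i0)=\bar F(v)\pm i\pi v\,b(v),
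$$

with $\bar F$ analytic.

Move the upper and lower halves of the contour in (17) to ${\rm Re}\,u=N'$. This is always possible for $N'<\min(p,N)$. It is possible for $N-1<N'<N$ if $B\in\mathfrak B(\Omega_{\rm cut})$ is singular in $0<{\rm Re}\,u<N$ only at poles at the integers, as in the large-$\beta_0$ limit. The two paths along the real axis give

$$
\mathcal D(L)={\rm PV}\!\int_0^{N'}b(v)B(v)e^{-vL}dv-\sum_{0<u<N'}{\rm Res}\,\frac{\bar F(u)B(u)e^{-uL}}u+O(e^{-N'L}). \tag{27}
$$

Here PV is the mean of the paths above and below the poles. The first term is the Borel sum of the pQCD series. Additional power terms occur only at the infrared renormalons, as the ITEP interpretation requires.

These terms are governed by logarithmic moments of the spectral function, as is known from [18], and they can be removed. Add to $\rho^\sharp$ a moment correction with all $m_{j0}=0$. It preserves (11), and it adds

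$$
\frac u{\sin\pi u}\int\delta\rho(s)\,s^{u-1}ds
$$

to $F^\sharp$. The moments $m_{j1},\dots,m_{jl_0}$ determine the first $l_0$ Taylor coefficients of this function at $u=j+1$ through an invertible triangular system. We can therefore give $\bar F$ zeros of any prescribed order at $u=1,\dots,N-1$.

With this normalization, Theorem 1 still holds and all residues in (27) vanish. The condensates with $D\le2N-2$, defined by the expansion at $Q^2\to\infty$, are then those of the principal-value prescription.

## IV. ACCURACY OF THE BOREL SUM RULES IN τ DECAY

### A. Sum rules and condensates

The $D=0$ part of a sum rule is

$$
I=\frac1{2\pi}\int_{-\pi}^\pi W(e^{i\phi})\,\mathcal D(L_0+i\phi)\,d\phi,\qquad L_0=\ln(m_\tau^2/\Lambda^2). \tag{28}
$$

We allow any entire $W\not\equiv0$ that is real on the real axis and has $W(-1)=0$. The ratio $r_\tau$ has $W(\zeta)=(1+\zeta)^3(1-\zeta)$. The Borel sum rule has $W(\zeta)=e^{\zeta m_\tau^2/M^2}-e^{-m_\tau^2/M^2}$. For complex $M^2$, its real part is obtained by averaging over $M^2$ and its conjugate.

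A least-squares fit with fixed weights is linear. Each fitted condensate is therefore a data term minus an expression (28). **With $\mathcal A_*$, the bounds (24)–(26) thus hold for the truncation error of every such sum rule and of the fitted condensates.**

For a general coupling, (16) gives $I=\int h(L_0+x)\mu(x)dx$, where by residues

$$
h(L)=\frac1{2\pi}\int_{-\pi}^\pi W(e^{i\phi})\mathcal A(L+i\phi)d\phi
=W(0)\mathcal A(-\infty)-\frac1\pi\int_0^{e^L}W(-se^{-L})\rho(s)\frac{ds}s. \tag{29}
$$

The integrals may be exchanged because $|s+e^{L+i\phi}|\ge s\cos(\phi/2)$ and $W(-1)=0$. The function $h$ is real, bounded and uniformly continuous.

The construction (12) replaces $h$ by $K*h+O(\varepsilon_T)$, which tends uniformly to $h$ as $T\to\infty$. Starting from the 2-delta model, we can therefore keep the resummed fit results of [4] to any prescribed accuracy.

The smallest error that any method, linear or not, can guarantee from $n$ coefficients is

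$$
e_n=\inf_{J}\ \sup_{B\in\mathfrak B_+(\Omega)}\big|I-J(\tilde d_0,\dots,\tilde d_{n-1})\big|, \tag{30}
$$

where $J$ runs over all functions.

### B. Optimality

**Theorem 2.** *Take any coupling of order $N$, positive or not, and any weight $W$ as above.*

*(a) For $\Omega_{\rm cut}$, the estimate $e_n=O(e^{-\gamma n/\ln n})$ fails for every $\gamma>\pi\sqrt{pq}/N$.*

*(b) For $\Omega_{\rm str}$, the estimate $e_n=O(e^{-n^\alpha})$ fails for every $\alpha>S/(S+N)$.*

We show that faster convergence would make $h$ an entire function whose growth is too slow to be compatible with (3).

*Step 1: characteristic functions that cannot be distinguished.* Put $E(u)=S^2/(S^2-u^2)$ and $\omega(x)=\min(e^{px},e^{-qx})$. Let $t_j$ be the real function with transform $Ew^j$,

$$
t_j(x)=\frac1{2\pi}\int E(ik)\,w(ik)^je^{ikx}dk .
$$

Since $|w|<1$ in the strip, contour shifts give $|t_j|\le C\omega$ uniformly in $j$. For a fixed small $\varepsilon_0$ and all $n\ge1$, the functions $(pq/S)\,\omega\pm\varepsilon_0t_n$ define two members of $\mathfrak B_+(\Omega)$. They have the same first $n$ coefficients. Hence

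$$
|h_n|\le e_n/\varepsilon_0,\qquad h_j\equiv\int h(L_0+x)\,t_j(x)\,dx. \tag{31}
$$

*Step 2: analytic continuation of $h$.* Define polynomials $P_j$ by $e^{-zu(w)}=\sum_jP_j(z)w^j$. Appendix C shows that, for real $z$,

$$
\int h(L_0+x)\,t_0(x-z)\,dx=\sum_{j\ge0}h_jP_j(z) \tag{32}
$$

whenever the series converges absolutely.

Apply Cauchy's estimate with $g=(\sqrt{pq}\,|z|/j)^{1/2}$ in (19), and with $g=|z|/j$ in (20). For complex $z$ this gives

$$
\ln|P_j(z)|\le2\big(\sqrt{pq}\,j|z|\big)^{1/2}\qquad(\Omega_{\rm cut}), \tag{33}
$$

$$
\ln|P_j(z)|\le(1+S)|z|+\frac S\pi|z|\ln\Big(1+\frac{2j}{|z|}\Big)\qquad(\Omega_{\rm str}). \tag{34}
$$

Suppose the estimate in (a) holds. Fix $\varepsilon>0$ and let $|z|$ be large. For $2\le j\le|z|^{1+\varepsilon}$, maximizing over $j$ gives

$$
\ln|h_jP_j|\le C+2\big(\sqrt{pq}\,j|z|\big)^{1/2}-\frac{\gamma j}{(1+\varepsilon)\ln|z|}
\le C+(1+\varepsilon)\frac{\sqrt{pq}}\gamma|z|\ln|z| .
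$$

For larger $j$ the bound (33) is $o(j/\ln j)$, so the remaining terms have a bounded sum.

Suppose instead that the estimate in (b) holds. We may assume $\alpha<1$. For $j\le|z|^{(1+\varepsilon)/\alpha}$, the bound (34) is at most

$$
\frac S\pi\Big(\frac{1+\varepsilon}\alpha-1\Big)|z|\ln|z|+O(|z|).
$$

For larger $j$ it is $o(j^\alpha)$, and the remaining terms again have a bounded sum.

In either case the series (32) defines an entire function. Now $t_0(x)=\frac S2e^{-S|x|}$ is the Green function of $1-S^{-2}\partial^2$. Applying this operator and Cauchy's estimate, we find that $h$ itself is entire, with

$$
\ln|h(L)|\le(\eta+o(1))|L|\ln|L|,\qquad
\eta=\frac{\sqrt{pq}}\gamma\quad\text{or}\quad\eta=\frac S\pi\Big(\frac1\alpha-1\Big). \tag{35}
$$

The assumed values of $\gamma$ and $\alpha$ are exactly those for which $\pi\eta<N$.

*Step 3: contradiction with the OPE condition.* Let $h^{\rm pt}$ be the first integral in (29) with $a$ in place of $\mathcal A$. By Appendix A, it is holomorphic and bounded on $U=\{|L|\ge R',\ 0\le\arg L\le\pi\}$ for large $R'$. Choose $\eta<\eta'<N/\pi$ and set

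$$
\Delta(L)=\big[h(L)-h^{\rm pt}(L)\big]\exp\big[i\eta'L(\ln L-i\pi)\big].
$$

This function is bounded on three rays:

- On the positive axis the exponential has modulus $e^{\pi\eta'L}$. By (3), $\Delta=O(e^{-(N-\pi\eta')L})$.
- On the negative axis the exponential has modulus 1.
- For $L=iy$ it has modulus $e^{-\eta'y\ln y}$, which outweighs (35).

In each quadrant $\ln|\Delta|\le C|L|\ln|L|$. The Phragmén–Lindelöf theorem for a right angle, which applies to orders below 2, shows that $\Delta$ is bounded on $U$.

The map $L\mapsto L+R'^2/L$ takes $U$ to the upper half-plane. A nonzero bounded holomorphic function there satisfies $\int\ln|\Delta|\,dx/(1+x^2)>-\infty$ on the boundary [19]. Exponential decay on the positive axis violates this, so $\Delta\equiv0$.

Thus $h=h^{\rm pt}$ on $U$. By reflection $h$ is a bounded entire function. It vanishes at $+\infty$, so $h^{\rm pt}\equiv0$. But (1) gives

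$$
h^{\rm pt}(L)=\int_0^\infty b(v)\widehat W(v)e^{-vL}dv,\qquad\widehat W(v)=\frac1{2\pi}\int_{-\pi}^\pi W(e^{i\phi})e^{-iv\phi}d\phi .
$$

Both $b$ and $\widehat W$ are analytic for $v>0$, and neither vanishes identically. This contradicts uniqueness of the Laplace transform and proves Theorem 2.

The same proof, with $h=\mathcal A$ and $h^{\rm pt}=a$, applies to the Adler function at a single spacelike momentum.

### C. Models with delta functions

Let $\rho$ be an ordinary function plus finitely many delta functions at points $s_i$, with at least one present, as in [3,7]. Assume $W'(-1)\ne0$. For the Borel sum rule $W'(-1)={\rm Re}[(m_\tau^2/M^2)e^{-m_\tau^2/M^2}]$, which is nonzero for all real and for generic complex $M^2$. We show that

$$
e_n\ge e^{-C\sqrt n}\ \text{ for infinitely many }n\quad(\Omega_{\rm cut}),\qquad
e_n\ge\frac c{\ln^2n}\ \text{ for all large }n\quad(\Omega_{\rm str}). \tag{36}
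$$

By (29), $h'$ is bounded and $h''=\sum_iJ_i\,\delta(L-\ln s_i)$ plus an integrable function, with all $J_i\ne0$.

If the first bound failed for every $C$, then (31)–(33) would make $h$ entire. This is impossible because $h'$ has jumps.

For the second bound take $\psi(x)=e^{-x^2+ikx}$ and put $x_i=\ln s_i-L_0$. Two integrations by parts and the Riemann–Lebesgue lemma give

$$
\int h(L_0+x)\psi(x)dx=-\frac1{k^2}\Big[\sum_iJ_ie^{-x_i^2+ikx_i}+o(1)\Big].
$$

The mean square of the sum over any sufficiently long interval of $k$ is bounded below. So for some $k\in[S\ln n,\,S\ln n+C]$ the integral has modulus at least $c/\ln^2n$.

The transform of $\psi$ is $\sqrt\pi\,e^{(u-ik)^2/4}$, which is bounded in the strip uniformly in $k$. Divide it by $E$ and expand it as $\sum_j\xi_jw^j$. On the circle $g=1/n$, Eq. (20) gives $k-|{\rm Im}\,u|\ge c\ln n$. Hence $|\xi_j|\le Ce^{-c\ln^2n}$ for $j<n$.

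The function $\psi-\sum_{j<n}\xi_jt_j$ is therefore bounded by $C\omega$, and its transform is $O(u^n)$ at the origin. Its integral against $h$ still has modulus at least $c/\ln^2n$. Using its real or imaginary part in place of $t_n$ in Step 1 proves the second bound.

## V. CONCLUSIONS

We have constructed a positive analytic coupling for which the resummed τ decay sum rules converge at the best rates compatible with the OPE condition (3). For the Adler function with $N=5$, which is the setting of [4], the errors compare as follows.

| Coupling | Cut Borel plane | Strip only |
|---|---|---|
| 2-delta or 3-delta, any method (worst case, $W'(-1)\ne0$) | no faster than $e^{-C\sqrt n}$ | at least $c/\ln^2n$ |
| $\mathcal A_*$ | at most $\exp[-(\frac{\pi\sqrt2}5-o(1))\frac n{\ln n}]$ | at most $\exp[-n^{3/8-o(1)}]$ |

The constant $\pi\sqrt2/5$ and the exponent $3/8$ cannot be increased. Both decrease when compatibility with the OPE is extended to higher dimension, and no coupling of any order guarantees geometric convergence.

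The cut-plane rate is also faster than the $e^{-\xi\sqrt n}$ of conformally improved pQCD [10,11], and it holds at all $Q^2$. The limits of the two expansions are different regularizations of the same series. Equation (27) relates ours to a principal-value Borel sum.

The results have four limitations:

1. They are asymptotic in $n$, with constants that depend on $T$. We do not claim a smaller uncertainty of $\langle aGG\rangle$ from the four known coefficients.
2. The lower bounds are worst-case statements. They do not conflict with the good numerical convergence seen in particular examples [6,9].
3. Beyond the large-$\beta_0$ limit, the analyticity and growth of $B$ are assumed. Truncation of the OPE and duality violations are separate errors, which we have not treated.
4. The spectral function of $\mathcal A_*$ is analytic in $\ln s$, so it has no threshold.

## APPENDIX A: THE UNDERLYING pQCD COUPLING

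For $y=1/a$, the renormalization group equation integrates to $\beta_0L=y-c_1\ln y+r(1/y)$, with $r$ holomorphic at $0$. For large $|L|$, the map $y\mapsto\beta_0L+c_1\ln y-r(1/y)$ is a contraction of the disc $|y-\beta_0L|\le\beta_0|L|/2$.

So $a$ is holomorphic for $|L|\ge R$ and $|\arg L|\le3\pi/2$ on the Riemann surface of $\ln L$. There $a\simeq1/(\beta_0L)$ and $a'\simeq-1/(\beta_0L^2)$. Integrating $a'$ from $\ln s$ to $\ln s-i\pi$ gives the behavior of $\rho^{\rm pt}$ in (1).

Define

$$
b(v)=\frac1{2\pi i}\int_\Gamma e^{vL}a(L)\,dL,
$$

where $\Gamma$ runs upward along the rays $\arg L=\mp3\pi/4$, joined by an arc through the positive axis. Taking the radius of the arc to be $\max(R,1/|v|)$ shows that $b$ is holomorphic for $|\arg v|\le\pi/8$, with $|b|\le Ce^{R|v|}$.

To obtain the integral in (1), take the radius equal to $R$, integrate over $v$ first, and close $\Gamma$ to the right.

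## APPENDIX B: THE LARGE-$\beta_0$ ADLER FUNCTION

In the $\overline{\rm MS}$ scale convention, the Borel transform is [20]

$$
B(u)=\frac{32}3\,\frac{e^{5u/3}}{2-u}\sum_{l\ge2}\frac{(-1)^l\,l}{(l^2-y^2)^2},\qquad y=1-u .
$$

The sum is even in $y$. For ${\rm Re}\,y\ge0$ its modulus is at most $\sum_l1/(l\,|l-y|^2)$. Hence (15) holds in both domains, with $c_0=5/3$ and $\nu=3$.

Positivity of the characteristic function is known [17,12], and can be checked directly. For $|{\rm Re}\,y|<2$ the sum equals $\int e^{yx}\varphi(x)dx$, where

$$
\varphi(x)=\sum_{l\ge2}(-1)^l\,\frac{(1+l|x|)\,e^{-l|x|}}{4l^2}.
$$

This series alternates with decreasing terms, so $\varphi>0$. Thus $\mu$ is $32/3$ times the convolution of $e^x\varphi(x)$ with $\Theta(-x)e^{2x}$, shifted by $-5/3$, and it is positive.

## APPENDIX C: PROOF OF EQ. (32)

Let $\delta=\min(p,q)/4$. For $\Psi$ bounded and holomorphic on $|{\rm Re}\,u|\le\delta$, the function with transform $E\Psi$ is bounded by $Ce^{-\delta|x|}\sup|\Psi|$. Let $\ell(\Psi)$ be its integral against $h(L_0+x)$. By dominated convergence, $\ell$ is continuous under bounded pointwise limits. We have $\ell(w^j)=h_j$, and $\ell(e^{-zu})$ is the left side of (32).

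For $0<r<1$, let $u_r$ be the point with $w(u_r)=r\,w(u)$. Uniform convergence gives

$$
\ell(e^{-zu_r})=\sum_jh_jP_j(z)\,r^j .
$$

Equation (32) follows as $r\to1$, provided ${\rm Re}\,u_r$ is bounded uniformly in $r$ and in $|{\rm Re}\,u|\le\delta$.

For $\Omega_{\rm str}$ this is immediate. For $\Omega_{\rm cut}$ and $|u|\le2\delta$, it follows from compactness.

For $\Omega_{\rm cut}$ and $|u|>2\delta$, we have $|{\rm Im}(1/u)|\ge1/(2|u|)$, so (18) gives $1/|u|\le C\sinh g$. Put $V(g)=\cosh g\cos\vartheta-\cos\vartheta_0$. Then

$$
|V(g)|\le C\,|{\rm Re}\,u|/|u|^2\le C\sinh^2g .
$$

Passing to $u_r$ keeps $\vartheta$ fixed and raises $g$ to some $g'$. Hence

$$
|V(g')|\le|V(g)|+\cosh g'-1\le C\sinh^2g' .
$$

By (18) and (19), $|{\rm Re}\,u_r|\le C\,|V(g')|\,|u_r|^2\le C$, as required.
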